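\documentclass[11pt]{article}

\usepackage[a4paper, bottom=3.5cm, top=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Col}[2]{\ensuremath{\#_{#1}#2}-\textsc{Colouring}}
\newcommand{\Ext}[2]{\ensuremath{\#_{#1}#2}-\textsc{Extension}}
\newcommand{\Sat}[1]{\ensuremath{\#_{#1}}\textsc{Sat}}
\newcommand{\modP}[1]{\ensuremath{\#_{#1}\mathrm{P}}}
\newcommand{\CSP}{\ensuremath{\#_p\mathrm{CSP}}}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{0pt}
\item[\normalfont\itshape Name.] #1
\item[\normalfont\itshape Instance.] #2
\item[\normalfont\itshape Output.] #3
\end{description}}
\let\phi=\varphi

\title{The complexity of modular graph homomorphism:\\ composite moduli}
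\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of counting homomorphisms to a fixed graph $H$ modulo a fixed integer $k$. Faben and Jerrum classified its complexity when $k=2$ and $H$ is a tree, and Bulatov and Kazeminia did so for all primes $k$ and all graphs $H$. We prove a dichotomy for every modulus $k$. It places no restriction on $H$ when $k$ is square-free. For all other $k$ it covers a class of graphs that contains the trees, the cactus graphs and the graphs without 4-cycles.

The main tool applies to every graph: counting modulo $p^r$ is equivalent to an explicit finite family of problems of counting modulo $p$ with precoloured vertices. We also show that a dichotomy for all graphs and all powers of $p$ is equivalent to a dichotomy for all counting constraint satisfaction problems modulo $p$, which is an open problem.
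\end{abstract}

\section{Graph homomorphism}

Many counting problems on graphs ask for the number of ways to colour the vertices when only certain pairs of colours may appear on an edge. The permitted pairs form a second graph, and the colourings are the homomorphisms into it.

\begin{defn}
A \emph{homomorphism} from $G$ to $H$, or \emph{$H$-colouring} of $G$, is a map $V(G)\to V(H)$ that sends edges to edges. The number of these maps is $\hom(G,H)$.
\end{defn}

\begin{ex}\label{exIS}
Let $H$ consist of a looped vertex joined to two unlooped vertices. Then $\hom(G,H)=\sum_I2^{|I|}$, summed over the independent sets $I$ of $G$. Modulo $2^r$, only sets with fewer than $r$ vertices contribute, so for fixed $r$ the residue can be found in polynomial time. Modulo an odd prime the problem is hard.
\end{ex}

Graphs are finite and undirected. They may have loops but not parallel edges, and the null graph is allowed. Vertices of the target graph are also called \emph{colours}. We write $N(v)$ for the neighbourhood of $v$, which contains $v$ exactly when $v$ has a loop. Vertices with the same neighbourhood are \emph{twins}. Every permutation of a twin class is an automorphism, and a colouring remains valid when the colour of one vertex is replaced by a twin.

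Hell and Ne\v{s}et\v{r}il~\cite{HN} classified the problem of deciding whether an $H$-colouring exists, and Dyer and Greenhill~\cite{DG} classified exact counting. The latter is easy if every component of $H$ is either a complete graph with all loops or a complete bipartite graph (possibly a single vertex), and is $\#\mathrm P$-complete otherwise. We call the easy graphs \emph{rectangular}. Equivalently, $H$ is rectangular if the two ends of every walk of length three are adjacent.

Our subject is the following problem, in which $H$ and $k\ge2$ are fixed.
\prob{\Col{k}{H}.}{A graph $G$.}{$\hom(G,H)$ modulo $k$.}

Faben and Jerrum~\cite{FJ} showed that, modulo a prime $p$, one may replace $H$ by the subgraph fixed by an automorphism of order $p$. They conjectured that for $p=2$ this accounts for all new easy cases, and proved it for trees. Their theorem was extended to cactus graphs~\cite{GGR14}, graphs without 4-cycles~\cite{GGR16} and $K_4$-minor-free graphs~\cite{FGRZ}, and to odd primes for several classes~\cite{GLS,KB19,LGCF}. Bulatov and Kazeminia~\cite{BK22} then settled the problem for all graphs and all primes. By the Chinese remainder theorem, their result covers every square-free modulus.

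Higher prime powers are explicitly left aside in~\cite{BK22}. G\"obel, Lagodzinski and Seidel~\cite{GLS} showed that they behave differently, by exhibiting a path that is easy modulo 2 but hard modulo 4. We know of no earlier classification modulo a higher prime power, even for trees.

Our main result, Theorem~\ref{thmMain}, is a dichotomy for arbitrary $k$, with an effective criterion. Its only hypothesis is that $H$ is ``$p$-tame'' for those primes with $p^2\mid k$. It therefore contains the theorem of Bulatov and Kazeminia, and it classifies trees, cactus graphs and graphs without 4-cycles for every modulus. The proof rests on a new reduction system, in which Burnside's lemma replaces $H$ by an integer combination of induced subgraphs. For every graph $H$, we show that counting modulo $p^r$ is equivalent to counting precoloured homomorphisms to these subgraphs modulo $p$ (Theorem~\ref{thmPinning}).

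We do not obtain a dichotomy for all pairs $(H,k)$. Theorem~\ref{thmUniversal} shows what that would require: every counting constraint satisfaction problem (CSP) modulo $p$ is equivalent to some problem \Col{p^r}{H}, and conversely. The classification of these CSPs is open; see~\cite{KB25,BK26} for its current state.

Some of our methods have close precedents. Linear combinations of target graphs were studied by Chen, Curticapean and Dell~\cite{CCD} for exact counting, and by Lagodzinski, G\"obel, Casel and Friedrich~\cite{LGCF} for prime moduli. Guo, Huang, Lu and Xia~\cite{GHLX} classified weighted Boolean CSPs for all moduli. Our hardness proof follows the plan of~\cite{BK22}, which finds a ``thick Z-graph'' and obtains gadgets from the automorphisms of a product. We need hardness for graphs that may have automorphisms of order $p$, so we give a full proof.

\section{Modular counting complexity}

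\subsection{The classes \modP{k}}

The class \modP{k} consists of the functions obtained by reducing a function in $\#\mathrm P$ modulo $k$. All reductions are polynomial-time Turing reductions, and two problems are \emph{equivalent} if each reduces to the other. A problem is equivalent to a finite \emph{family} of problems if each member reduces to it, and it can be solved in polynomial time with oracles for all the members.

For example, the Chinese remainder theorem shows that counting modulo $k$ is equivalent to the family of the same counting problems modulo the maximal prime powers dividing $k$.

\subsection{Completeness}

The problem \Sat{k} of counting satisfying assignments modulo $k$ is \modP{k}-complete. Our hardness results start from the following theorem.

\begin{thm}[G\"obel, Lagodzinski and Seidel~\cite{GLS}]\label{thmBIS}
Fix a prime $p$ and nonzero residues $\lambda,\mu$ modulo $p$. Given a bipartite graph with sides $U$ and $W$, it is \modP{p}-complete to compute $\sum_I\lambda^{|I\cap U|}\mu^{|I\cap W|}$ modulo $p$, where $I$ ranges over the independent sets.
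\end{thm}

We also need a precoloured version of our problem. A \emph{pinned graph} is a graph in which some vertices have been assigned colours, called \emph{pins}. Its colourings are required to agree with the pins.
\prob{\Ext{k}{K}.}{A pinned graph $G$ with pins in $V(K)$.}{The number of $K$-colourings of $G$, modulo $k$.}

\begin{lem}\label{lemEasy}
If $K$ is rectangular, then \Ext{k}{K} is solvable in polynomial time.
\end{lem}

\begin{proof}
Multiply over the components of $G$, and for each of them sum over the components of $K$ consistent with its pins. For a complete graph with all loops, the unpinned vertices are coloured independently. For a complete bipartite graph, the same is true once we have chosen one of the at most two ways of assigning the vertices to sides.
\end{proof}

\section{Reduction by automorphisms}

For $\sigma\in\Aut(K)$, let $K^\sigma$ be the subgraph induced by the fixed points of $\sigma$. Throughout, $p$ is a prime. We use the cancellation argument of~\cite{FJ} in the following form.

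\begin{lem}\label{lemCancel}
Suppose that each vertex of $G$ has a list of permitted colours in $K$, and that $\sigma\in\Aut(K)$ has order $p$ and maps each list to itself. Modulo $p$, the number of permitted colourings equals the number that use only colours of $K^\sigma$.
\end{lem}

\begin{proof}
Composition with $\sigma$ divides the other permitted colourings into orbits of size $p$.
\end{proof}

This says nothing modulo $p^2$. For higher powers we use the whole automorphism group.

\begin{lem}\label{lemBurnside}
For all $G$ and $K$, the sum $\sum_{\sigma\in\Aut(K)}\hom(G,K^\sigma)$ is divisible by $|\Aut(K)|$.
\end{lem}

\begin{proof}
The group $\Aut(K)$ acts on the $K$-colourings of $G$, and $\sigma$ fixes exactly $\hom(G,K^\sigma)$ of them. Apply Burnside's orbit-counting lemma.
\end{proof}

\begin{defn}\label{defReduced}
Let $q$ be a prime power. Consider formal integer combinations of graphs, with isomorphic terms collected. A nonzero term $cK$ is \emph{reducible} if $q$ divides $c\,|\Aut(K)|$. To reduce it, replace it by
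\[
-c\sum_{\sigma\in\Aut(K),\ \sigma\ne\mathrm{id}}K^\sigma .
\]
Start from $H$, and repeatedly reduce a reducible term with as many vertices as possible. The final combination is the \emph{reduced form} $R_q(H)$. The graphs that occur in it with nonzero coefficient are its \emph{constituents}.
\end{defn}

Reducing a term affects only terms with fewer vertices. So the process terminates, and its outcome does not depend on how ties are broken. The constituents are induced subgraphs of $H$. If $R_q(H)=\sum_Kc_KK$, then $q\nmid c_K|\Aut(K)|$ for every constituent $K$, and Lemma~\ref{lemBurnside} gives
\begin{equation}\label{eqReduced}
\hom(G,H)\equiv\sum_Kc_K\hom(G,K)\pmod q\qquad\text{for all }G.
\end{equation}

\begin{ex}
The path $P_5$ on five vertices has one nontrivial automorphism, which fixes only the centre. Thus $R_2(P_5)=-K_1$, whereas $R_4(P_5)=P_5$.
\end{ex}

A constituent of $R_{p^r}(H)$ may have automorphisms of order $p$ when $r>1$. We shall see that it is hard despite these symmetries, unless they involve twins.

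\begin{defn}
The \emph{$p$-trim} of a graph is obtained by repeatedly deleting a set of $p$ mutual twins, until every twin class has fewer than $p$ vertices.
\end{defn}

Two deletions from the same twin class give isomorphic graphs, and two deletions from different classes commute. By induction, the $p$-trim is unique up to isomorphism.

\begin{defn}\label{defTame}
A graph $H$ is \emph{$p$-tame} if the following holds for every induced subgraph $K$ and every twin class $C$ of $K$ with exactly $p$ vertices: any two neighbours of $C$ that lie in the same component of $K-C$ are twins in $K-C$.
\end{defn}

Lemma~\ref{lemExamples} shows that forests, cactus graphs and graphs without 4-cycles, with loops on any of their vertices, are $p$-tame for every $p$. Here is the main result.

\begin{thm}\label{thmMain}
Let $k=p_1^{r_1}\cdots p_t^{r_t}\ge2$, with distinct primes $p_i$, and let $H$ be a graph. Call $p_i$ \emph{hard} if some constituent of $R_{p_i^{r_i}}(H)$ has a non-rectangular $p_i$-trim, and let $m$ be the product of the hard primes. Suppose that $H$ is $p_i$-tame whenever $r_i\ge2$.
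\begin{enumerate}
\item If $m=1$, then \Col{k}{H} is solvable in polynomial time.
\item If $m>1$, then \Col{k}{H} is equivalent to \Sat{m}.
\end{enumerate}
Even without the assumption of tameness, \Col{k}{H} is \modP{p}-hard for each hard prime $p$.
\end{thm}

The proof is completed in Section~\ref{secDichotomy}.

\subsection{Lov\'asz vectors of labelled graphs}

A \emph{labelled graph} is a graph together with a map from a fixed finite set of labels to its vertices. Homomorphisms of labelled graphs must preserve labels. The label set may be empty. We compare the \emph{sizes} of graphs first by the number of vertices and then by the number of edges. Thus, if $K$ is no larger than $F$, every injective homomorphism from $F$ to $K$ is an isomorphism.

If $F$ is a subgraph of $G$ and $\Theta$ is a partition of $V(F)$, let $G/\Theta$ be obtained by identifying the vertices in each block. An edge within a block becomes a loop, and labels are carried along.

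\begin{lem}\label{lemMobius}
There are integers $\mu_\Theta$, depending only on $F$, such that for all $G\supseteq F$ and all $K$ the number of homomorphisms $G\to K$ that are injective on $V(F)$ is $\sum_\Theta\mu_\Theta\hom(G/\Theta,K)$.
\end{lem}

\begin{proof}
The number $\hom(G/\Theta,K)$ counts the homomorphisms $G\to K$ that are constant on each block of $\Theta$. Apply M\"obius inversion in the lattice of partitions of $V(F)$.
\end{proof}

The next lemma is known~\cite{LGCF}. It strengthens the result of~\cite{FJ} that a graph with no automorphism of order $p$ is determined by its Lov\'asz vector $(\hom(F,K))_F$ modulo $p$.

\begin{lem}\label{lemIndependent}
Let $K_1,\dots,K_n$ be pairwise non-isomorphic labelled graphs with no automorphisms of order $p$. If $\sum_ic_i\hom(F,K_i)\equiv0\pmod p$ for every labelled graph $F$, then $p$ divides every $c_i$.
\end{lem}

\begin{proof}
Otherwise, discard the terms with $p\mid c_i$, and let $K_1$ be a largest remaining graph. Lemma~\ref{lemMobius} with $G=F=K_1$ gives $c_1|\Aut(K_1)|\equiv0\pmod p$. This contradicts Cauchy's theorem.
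\end{proof}

In particular, for a prime $p$, the only constituent of $R_p(H)$ is the reduced form of $H$ in the sense of~\cite{FJ}. So for prime $k$, Theorem~\ref{thmMain} is the theorem of~\cite{BK22}.

\section{Pinning colours to vertices}

We now trade the higher power in the modulus for the ability to pin vertices. No assumption on $H$ is needed.

\begin{thm}\label{thmPinning}
For every graph $H$ and every prime power $q=p^r$, the problem \Col{q}{H} is equivalent to the family of problems \Ext{p}{K}, where $K$ ranges over the constituents of $R_q(H)$.
\end{thm}

The first step shows that the exponent is irrelevant once pins are available. Analogous facts are known for complexity classes~\cite{BG} and for Boolean CSPs~\cite{GHLX}. Our argument adapts the necklace proof of Fermat's little theorem.

\begin{lem}\label{lemDigits}
For every graph $K$ and every $r\ge1$, the problem \Ext{p^r}{K} reduces to \Ext{p}{K}.
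\end{lem}

\begin{proof}
Let $G$ be a pinned graph with $Z$ colourings, and let $v_1,\dots,v_n$ be its unpinned vertices. There are $Z^p-Z$ ordered $p$-tuples of colourings that are not all equal. Classify such a tuple by the first vertex $v_j$ on which its members do not all agree, and by the non-constant vector $\mathbf a\in V(K)^p$ of colours that they give to $v_j$.

Form a pinned graph $G_{j,\mathbf a}$ from $p$ disjoint copies of $G$ as follows. For each $i<j$, identify all copies of $v_i$. For $1\le\ell\le p$, pin the $\ell$th copy of $v_j$ to $a_\ell$. The tuples of type $(j,\mathbf a)$ correspond bijectively to the colourings of $G_{j,\mathbf a}$. Their number $Z_{j,\mathbf a}$ is unchanged by a cyclic shift of $\mathbf a$. As $p$ is prime, each non-constant vector has exactly $p$ distinct shifts. If $T$ contains one vector from each orbit, then
\[
Z=Z^p-p\sum_{j=1}^n\sum_{\mathbf a\in T}Z_{j,\mathbf a}.
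\]
For $s\ge1$, the residue of $Z$ modulo $p^s$ determines that of $Z^p$ modulo $p^{s+1}$. So an instance modulo $p^{s+1}$ reduces to $O(n)$ instances modulo $p^s$, each at most $p$ times as large. We apply this reduction $r-1$ times, and $r$ is a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPinning}]
By~\eqref{eqReduced} and Lemma~\ref{lemDigits}, oracles for the family suffice to solve \Col{q}{H}.

For the converse, write $R_q(H)=\sum_{j=1}^nc_jK_j$, with the constituents in non-increasing order of size. Suppose we have an oracle for \Col{q}{H}, and that we can already solve \Ext{p}{K_j} for all $j<i$. Lemma~\ref{lemDigits} lets us compute $\hom(\cdot,K_j)$ modulo $q$ for these $j$. By subtraction we can therefore evaluate
\[
f(\cdot)=\sum_{j\ge i}c_j\hom(\cdot,K_j)\pmod q .
\]

Let $G$ be a pinned graph with $Z$ colourings in $K_i$. Form an unpinned graph $G'$ from the disjoint union of $G$ and $K_i$ by identifying each pinned vertex with its pin. Consider homomorphisms $G'\to K_j$ that are injective on the copy of $K_i$. For $j>i$ there are none, since $K_j$ is no larger than $K_i$ and is not isomorphic to it. For $j=i$, each of them restricts to an automorphism of $K_i$, and each automorphism has exactly $Z$ extensions. Lemma~\ref{lemMobius} gives
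\[
\sum_\Theta\mu_\Theta f(G'/\Theta)\equiv c_i\,|\Aut(K_i)|\,Z\pmod q .
\]
The sum has a constant number of terms. Since $q\nmid c_i|\Aut(K_i)|$, its value determines $Z$ modulo $p$. This solves \Ext{p}{K_i} and completes the induction.
\end{proof}

\begin{cor}\label{corLarge}
If $p^r\nmid|\Aut(H)|$, then \Col{p^r}{H} is equivalent to \Ext{p}{H}.
\end{cor}

\begin{proof}
In this case $R_{p^r}(H)=H$.
\end{proof}

\subsection{Building gadgets}\label{secGadgets}

The hardness proof needs a single gadget for which two different counts are both nonzero modulo $p$. The product of the two counts is a count in the square of the target graph. So, as in~\cite{BK22}, we first study isomorphisms between products.

\begin{defn}
A \emph{bigraph} is a connected bipartite graph with at least one edge, together with an ordering $(X,Y)$ of its sides. Isomorphisms of bigraphs preserve this order. The product $A\otimes A'$ has sides $X\times X'$ and $Y\times Y'$, and $(x,x')$ is adjacent to $(y,y')$ when $xy$ and $x'y'$ are both edges. A bigraph is \emph{prime} if it is twin-free, has more than one edge, and is not isomorphic to a product of two bigraphs that each have more than one edge.
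\end{defn}

A product of bigraphs is connected, since a walk can be lengthened by retracing an edge. Its neighbourhoods are products of neighbourhoods, so it is twin-free exactly when both factors are. Hence every twin-free bigraph with more than one edge is a product of primes. A prime has at least two vertices on each side.

We use the theorem of Sabidussi and Vizing on the Cartesian product $\square$, in the following form~\cite[Chapter~6]{HIK}. \emph{Every connected simple graph with at least two vertices is a Cartesian product of $\square$-prime graphs. Every isomorphism between two such products is given by a bijection between the factors, together with isomorphisms between corresponding factors.}

The next lemma is the counterpart for $\otimes$. A result of this kind is proved in~\cite{BK22}. The proof below uses a metric variant of the Cartesian skeleton~\cite[Chapter~8]{HIK}.

\begin{lem}\label{lemFactors}
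Every isomorphism between two products of prime bigraphs is given by a bijection between the factors, together with isomorphisms between corresponding factors.
\end{lem}

\begin{proof}
For vertices $s,t$ on the side $X$ of a twin-free bigraph $A$, put
\[
d(s,t)=\log\frac{|N(s)|\,|N(t)|}{|N(s)\cap N(t)|^2}\in[0,\infty].
\]
This is zero only when $s=t$. Let $\rho(s,t)$ be the least total $d$-length of a sequence in $X$ from $s$ to $t$. It is finite because $A$ is connected, so $\rho$ is a metric. Define a graph $\Gamma_X(A)$ on $X$ by joining distinct $s$ and $t$ when no third vertex $z$ satisfies $\rho(s,z)+\rho(z,t)=\rho(s,t)$. This graph is connected, by induction on $\rho(s,t)$. Define $\Gamma_Y(A)$ in the same way.

In a product, $d$ is the sum of its values in the two coordinates. The same holds for $\rho$: one inequality follows by projecting a sequence, and the other by moving one coordinate at a time. If $s\ne t$ and $s'\ne t'$, then $(s,t')$ is a third vertex between $(s,s')$ and $(t,t')$. If $s'=t'$, every vertex between them has second coordinate $s'$, and similarly if $s=t$. It follows that
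\[
\Gamma_X(A\otimes A')=\Gamma_X(A)\mathbin{\square}\Gamma_X(A'),
\]
and likewise for $\Gamma_Y$.

Now let $\phi$ be an isomorphism between products of primes. For every factor $B$ of either product, decompose $\Gamma_X(B)$ and $\Gamma_Y(B)$ into $\square$-primes. This gives coordinates to the vertices of both products. Since $\phi$ preserves $\Gamma_X$ and $\Gamma_Y$, the Sabidussi--Vizing theorem lets us identify the two coordinate systems through $\phi$. Write each edge as the tuple of coordinates of its two ends. We then have a single set $E$ of tuples, indexed by a set $I$, and two partitions of $I$, one for each factorisation.

Say that $I'\subseteq I$ \emph{splits} $E$ if $E$ is the product of its projections to $I'$ and $I\setminus I'$. Equivalently, for all $e,e'\in E$, the tuple that agrees with $e'$ on $I'$ and with $e$ elsewhere lies in $E$. Applying this operation twice shows that splitting sets are closed under intersection. Every block of either partition splits $E$.

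Suppose that the block of a factor $B$ properly contains a nonempty splitting set $I'$. Then $B$ is the product of its projections to $I'$ and to the rest of the block, where a side with no coordinates is a single vertex. Both projections are connected and have at least three vertices, so both have more than one edge. This contradicts primality. Hence two blocks that meet are equal. The two partitions coincide, which proves the lemma.
\end{proof}

Fix a product $A=A_1\otimes\dots\otimes A_n$ of primes. For $J\subseteq\{1,\dots,n\}$, let $A^{(J)}$ be the subgraph of $A\otimes A$ induced by the pairs $(y,y')$ with $y_i=y'_i$ for all $i\notin J$. It is a product of two copies of $A_i$ for each $i\in J$ and one copy for each $i\notin J$. A \emph{partial swap} exchanges $y_i$ and $y_i'$ for all $i$ in some set of indices.

\begin{lem}\label{lemSwaps}
If an isomorphism $A^{(J)}\to A^{(J')}$ fixes $(t,t)$ for every $t\in V(A)$, then $J=J'$ and the isomorphism is a partial swap.
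\end{lem}

\begin{proof}
Apply Lemma~\ref{lemFactors}. If a copy of $A_i$ is sent to a copy of $A_j$ by an isomorphism $\psi$, then $t_j=\psi(t_i)$ for every $t\in V(A)$. On each side of $A$, the coordinates vary independently and each takes at least two values. So $i=j$ and $\psi$ is the identity. The isomorphism therefore only permutes the copies of each $A_i$ among themselves.
\end{proof}

For the rest of this section, let $B$ be a bigraph whose twin classes all have fewer than $p$ vertices. Choose one vertex from each class, and let $A$ be the twin-free bigraph that they induce. For $x\in V(A)$, let $w(x)$ be the size of its twin class in $B$.

\begin{defn}
A subset of $V(A)$ is \emph{closed} if it is the intersection of one or more neighbourhoods in $A$. A \emph{gadget} is a connected pinned graph, with pins in $V(A)$, that has a distinguished unpinned vertex called the \emph{root}. Its \emph{weight} on a set $S\subseteq V(A)$ is $\sum_{x\in S}w(x)f(x)$, where $f(x)$ is the number of its $B$-colourings that give the root colour $x$.
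\end{defn}

Thus the weight counts the colourings in which the root receives a member of $S$ or a twin of one.

\begin{lem}\label{lemGadget}
Let a closed set $S$ be partitioned into nonempty sets $S_0$ and $S_1$. There is a gadget whose weights on $S_0$ and $S_1$ are both nonzero modulo $p$.
\end{lem}

\begin{proof}
As $|S|\ge2$, we can write $A=A_1\otimes\dots\otimes A_n$ with prime factors. Neighbourhoods are product sets, and hence so is $S$. We can therefore choose $x\in S_0$ and $x'\in S_1$ that differ in exactly one coordinate.

For $u\in S_0\times S_1$, let $P_u$ be the graph $B\otimes B$ with the following labels: each $t\in V(A)$ labels the vertex $(t,t)$, and an extra label ``root'' is placed on $u$. The labelled vertices lie in distinct twin classes. We claim that Lemma~\ref{lemCancel} reduces $P_u$ to a labelled graph $Q_u$ such that
\begin{itemize}
\item[(a)] $Q_u$ has no automorphism of order $p$, and
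\item[(b)] if $Q_u\cong Q_{u'}$, then a partial swap takes $u$ to $u'$.
\end{itemize}

Suppose first that $p$ is odd. The twin classes of $B\otimes B$ are products of twin classes of $B$, so their sizes are not divisible by $p$. Delete $p$ unlabelled twins at a time until every class has fewer than $p$ vertices, and call the result $Q_u$. No class disappears, so the quotient of $Q_u$ by its twin relation is $A\otimes A$. An isomorphism $Q_u\to Q_{u'}$ induces an automorphism of $A\otimes A$ that fixes the diagonal and takes $u$ to $u'$. By Lemma~\ref{lemSwaps} this is a partial swap, which proves (b). Partial swaps have order at most two, so an automorphism of $Q_u$ of order $p$ would map each twin class to itself. The classes are too small for that, which proves (a).

Suppose next that $p=2$, so that $B=A$. Let $J$ be the set of coordinates in which the two entries of $u$ differ. For each $i\notin J$, swapping coordinate $i$ is an involution that fixes every labelled vertex. Reducing by these involutions in turn gives $Q_u=A^{(J)}$. Lemma~\ref{lemSwaps} gives (b). It also gives (a), since every nontrivial partial swap of $A^{(J)}$ moves $u$. This proves the claim.

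The only images of $(x,x')$ under partial swaps are $(x,x')$ and $(x',x)$, and the latter is not in $S_0\times S_1$. By (b), no other $Q_u$ is isomorphic to $Q_{(x,x')}$. Since $p\nmid w(x)w(x')$, Lemma~\ref{lemIndependent} supplies a labelled graph $F$ with
\begin{equation}\label{eqNonzero}
\sum_{(y,y')\in S_0\times S_1}w(y)\,w(y')\hom(F,P_{(y,y')})\not\equiv0\pmod p .
\end{equation}
No vertex of $F$ carries two labels, since otherwise every term would vanish. The components of $F$ that do not contain the root contribute a factor independent of $(y,y')$. We may therefore delete them, together with their labels, and~\eqref{eqNonzero} still holds. Reading the remaining labels from $V(A)$ as pins makes $F$ a gadget.

As $F$ is connected, two $B$-colourings that send the root to the same side send every vertex to the same side. So $\hom(F,P_{(y,y')})=f(y)f(y')$. The sum in~\eqref{eqNonzero} is therefore the product of the weights of $F$ on $S_0$ and $S_1$.
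\end{proof}

\section{Tame graphs}

Theorem~\ref{thmPinning} leaves us to classify \Ext{p}{K}. We show that for $p$-tame $K$ this problem reduces to the same problem for the $p$-trim. We then prove hardness whenever the $p$-trim is not rectangular.

\subsection{Twins in tame graphs}

A \emph{cactus graph} has no edge lying on two cycles. A \emph{blow-up} of a graph replaces each vertex by a nonempty set of twins; this amounts to giving the colours positive integer weights. Loops do not count as cycles in the next lemma, and may be present on any vertices.

\begin{lem}\label{lemExamples}
The following graphs are $p$-tame:
\begin{enumerate}
\item graphs with no subgraph $K_{2,p}$, and in particular forests and graphs without 4-cycles;
\item cactus graphs;
\item blow-ups of forests.
\end{enumerate}
\end{lem}

\begin{proof}
If Definition~\ref{defTame} fails for $K$ and $C$, then two distinct vertices outside $C$ are adjacent to all of $C$ and are joined by a path avoiding $C$. This gives a copy of $K_{2,p}$, and also an edge on two cycles. That proves the first two parts.

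If $K$ is an induced subgraph of a blow-up of a forest, then its quotient by the twin relation is a forest. The class $C$ is a vertex of that forest. Its other neighbouring classes therefore lie in different components of $K-C$.
\end{proof}

\begin{lem}\label{lemTame}
If $K$ is $p$-tame and has $p$-trim $K^\circ$, then \Ext{p}{K} reduces to \Ext{p}{K^\circ}.
\end{lem}

\begin{proof}
Induced subgraphs of $K$ are $p$-tame. So it suffices to reduce \Ext{p}{K} to \Ext{p}{(K-C)} when $C$ is a set of $p$ twins. Let $\sigma$ permute $C$ cyclically and fix all other colours, and let $G$ be a pinned graph.

Suppose that the members of $C$ have a further twin $c\notin C$. Changing every pin in $C$ to $c$ preserves the number of colourings. Now $\sigma$ fixes all pins, and Lemma~\ref{lemCancel} finishes the reduction.

Otherwise $C$ is a whole twin class. Let $W$ be the set of vertices pinned into $C$. If the pins violate an edge within $W$, the answer is zero. If not, delete $W$, mark its remaining neighbours, and require every marked vertex to receive a neighbour of $C$. These requirements and the remaining pins are invariant under $\sigma$. By Lemma~\ref{lemCancel}, we need only count colourings in $K-C$.

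Multiply over the components $G'$ of $G-W$, and for each of them sum over the components $K'$ of $K-C$. Let $D$ be the set of neighbours of $C$ in $K'$. The term for $(G',K')$ is zero if some pin lies outside $K'$, if a marked vertex is pinned outside $D$, or if $D$ is empty and $G'$ has a marked vertex. Otherwise, tameness says that the members of $D$ are twins in $K-C$. We may then pin each unpinned marked vertex to one fixed member of $D$, multiplying by $|D|$ each time.

If $G'$ now has a pin, all its colourings in $K-C$ lie in $K'$, and one oracle call gives the term. If it has none, pin one vertex to each colour of $K'$ in turn and add the answers.
\end{proof}

\subsection{The reduction}

\begin{thm}\label{thmHard}
If the $p$-trim of a graph $K$ is not rectangular, then \Ext{p}{K} is \modP{p}-complete.
\end{thm}

We first locate the configuration that is called a thick Z-graph in~\cite{BK22}.

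\begin{lem}\label{lemZ}
Let $A$ be a bigraph with an induced path on four vertices. There are closed sets $S\subseteq X$ and $T\subseteq Y$, with partitions $S=S_0\cup S_1$ and $T=T_0\cup T_1$ into nonempty sets, such that $x\in S$ and $y\in T$ are non-adjacent exactly when $x\in S_1$ and $y\in T_1$.
\end{lem}

\begin{proof}
Choose closed sets $S\subseteq X$ and $T\subseteq Y$ whose union contains an induced four-vertex path, with $|S|+|T|$ as small as possible. Such sets exist, since the neighbourhoods of the two middle vertices of any such path qualify. Let $S_0$ consist of the vertices of $S$ adjacent to all of $T$, and $T_0$ of the vertices of $T$ adjacent to all of $S$. Let $S_1$ and $T_1$ contain the rest.

Let $x_1y_0x_0y_1$ be an induced path in $S\cup T$, with $x_0,x_1\in S$. The closed sets $S\cap N(y_0)$ and $T\cap N(x_0)$ still contain it. By minimality $x_0\in S_0$ and $y_0\in T_0$. Also $x_1\in S_1$ and $y_1\in T_1$.

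Suppose that $x\in S_1$ is adjacent to $y\in T_1$, and choose $x'\in S$ not adjacent to $y$. Then $x'y_0xy$ is an induced path in the union of $S$ and $T\cap N(x)$. The latter is a closed proper subset of $T$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHard}]
Membership in \modP{p} is clear. If all pins lie in the $p$-trim, Lemma~\ref{lemCancel} shows that the deletions that produce it preserve the count modulo $p$. So we may assume that $K$ is its own $p$-trim.

As in~\cite{LGCF}, we pass to the bipartite double cover. Its vertices are the pairs $(v,0)$ and $(v,1)$ for $v\in V(K)$, and $(u,0)$ is adjacent to $(v,1)$ when $uv$ is an edge of $K$. There is a walk $a,b,c,d$ in $K$ whose ends are not adjacent. Then $(a,0),(b,1),(c,0),(d,1)$ is an induced path in the cover. Let $B$ be the component containing it. Twins in $B$ come from twins in $K$, so $B$ is a bigraph whose twin classes have fewer than $p$ vertices.

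Define $A$ as in Section~\ref{secGadgets}. It also has an induced four-vertex path, so Lemma~\ref{lemZ} provides sets $S_0,S_1,T_0,T_1$. Lemma~\ref{lemGadget} provides a gadget $F$ with nonzero weights $\alpha_0,\alpha_1$ on $S_0,S_1$, and a gadget $F'$ with nonzero weights $\beta_0,\beta_1$ on $T_0,T_1$, all modulo $p$.

Given a bipartite graph $G$ with sides $U$ and $W$, construct a pinned graph $G^*$ as follows. Write $S=N(t_1)\cap\dots\cap N(t_\ell)$ in $A$. To each $u\in U$ attach $\ell$ new neighbours, pinned to $t_1,\dots,t_\ell$, and a copy of $F$ rooted at $u$. Treat each vertex of $W$ in the same way, using $T$ and $F'$.

In a $B$-colouring of $G^*$, the vertices of $U$ receive twins of members of $S$, and those of $W$ receive twins of members of $T$. The edges of $G$ impose just one condition: the vertices whose colours correspond to $S_1\cup T_1$ must form an independent set. The number of $B$-colourings is therefore congruent to
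\[
\alpha_0^{|U|}\beta_0^{|W|}\sum_I(\alpha_1/\alpha_0)^{|I\cap U|}(\beta_1/\beta_0)^{|I\cap W|}\pmod p,
\]
where $I$ ranges over the independent sets of $G$. By Theorem~\ref{thmBIS}, computing this is \modP{p}-hard.

It remains to compute it with an oracle for \Ext{p}{K}. Each gadget has a $B$-colouring with its root on the intended side, because its weights are nonzero. So $G^*$ has a bipartition consistent with the sides of its pins. Every component of $G^*$ contains a pin, so this bipartition is unique. Forgetting the second coordinate of every colour and pin is then a bijection from the $B$-colourings of $G^*$ to its $K$-colourings.
\end{proof}

\subsection{A dichotomy for every modulus}\label{secDichotomy}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $q=p^r$ be one of the factors $p_i^{r_i}$. If $p$ is hard, Theorems~\ref{thmPinning} and~\ref{thmHard} show that \Col{q}{H} is \modP{p}-hard. It also reduces to \Sat{p}, by Theorem~\ref{thmPinning}, because every \Ext{p}{K} lies in \modP{p}. So the two problems are equivalent. This part does not use tameness.

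Suppose that $p$ is not hard, and let $K$ be a constituent of $R_q(H)$. Its $p$-trim is rectangular. If $r=1$, then $p\nmid|\Aut(K)|$, so $K$ has no $p$ mutual twins and is its own $p$-trim. If $r\ge2$, then $K$ is $p$-tame, being an induced subgraph of $H$, and Lemma~\ref{lemTame} applies. In either case Lemma~\ref{lemEasy} shows that \Ext{p}{K} is solvable in polynomial time. By Theorem~\ref{thmPinning}, so is \Col{q}{H}.

The Chinese remainder theorem now shows that \Col{k}{H} is equivalent to the family of problems \Sat{p} with $p$ hard. This family is empty if $m=1$, and is equivalent to \Sat{m} otherwise.
\end{proof}

The next example shows that a tree can remain easy for arbitrarily many powers of a prime before becoming hard, or can remain easy for all of them.

\begin{ex}
Let $n=2^s$ with $s\ge1$, and let $H$ consist of $n$ paths of length two, called legs, that share one end. Rotation of the legs acts freely on the colourings that use a non-central colour. So \Col{n}{H} is easy.

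We claim that $P_5$ is a constituent of $R_{2n}(H)$, so that \Col{2n}{H} is \modP{2}-hard. Write $\inj(F,H)$ for the number of injective homomorphisms. By Lemma~\ref{lemMobius}, congruence~\eqref{eqReduced} also holds with $\inj$ in place of $\hom$. It follows that the largest graphs $F$ with $\inj(F,H)\not\equiv0\pmod{2n}$ are exactly the largest constituents. Under permutations of the legs, an injection that meets three or more legs has an orbit of size divisible by $n(n-1)(n-2)$, and hence by $2n$. So every such $F$ is a subgraph of $P_5$. Finally, $\inj(P_5,H)=n(n-1)$ is not divisible by $2n$, which proves the claim.

In contrast, take a single edge and attach $p$ leaves to each end. This tree is not rectangular, but its $p$-trim is an edge. By Lemmas~\ref{lemDigits}, \ref{lemTame} and~\ref{lemEasy}, it is easy modulo every power of $p$.
\end{ex}

\section{Other graphs}

Our results give hardness for many graphs that are not tame.

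\begin{cor}
If $H$ is twin-free and not rectangular, then \Col{k}{H} is \modP{p}-hard for every prime $p$ that divides $k$ to a higher power than it divides $|\Aut(H)|$.
\end{cor}

\begin{proof}
The graph $H$ is its own $p$-trim. Apply Corollary~\ref{corLarge} and Theorem~\ref{thmHard}.
\end{proof}

The difficulty in general is that a class of $p$ twins cancels as a set of colours, but a vertex pinned into it still confines its neighbours to a list. We finish by showing that such lists can express any CSP. The encoding is in the spirit of the one that Feder and Vardi~\cite{FV} used for retraction problems.

For a finite relational structure $\Delta$, the problem $\CSP(\Delta)$ asks for the number, modulo $p$, of assignments that satisfy a given set of constraints drawn from the relations of $\Delta$. We use two facts from~\cite{BK22}. Reduction by automorphisms of order $p$ preserves the answer. Moreover, if $\Delta$ has no automorphism of order $p$, then adding all singleton unary relations gives an equivalent problem.

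\begin{thm}\label{thmUniversal}
Fix a prime $p$. For every finite relational structure $\Delta$ there is a bipartite graph $H$ such that \Col{p^r}{H} is equivalent to $\CSP(\Delta)$ for all sufficiently large $r$. Conversely, every problem \Col{p^r}{H} is equivalent to $\CSP(\Delta)$ for some $\Delta$.
\end{thm}

\begin{proof}
For the second statement, let $\Delta$ be the disjoint union of the constituents of $R_{p^r}(H)$, with all singleton relations added. A connected instance is coloured within a single constituent, which can be selected by pinning one vertex to each of its colours in turn. So $\CSP(\Delta)$ is equivalent to the family in Theorem~\ref{thmPinning}.

For the first statement, we may assume that $\Delta$ has all singleton relations. We may also assume that its domain $D$ is nonempty, since otherwise the null graph will do. Define a graph $M$ whose vertex set is the disjoint union of the following \emph{sorts}: the set $D$, the set of tuples of each relation $R$, and a copy $D_{R,i}$ of $D$ for each position $i$ of $R$. Join the copy of $d$ in $D_{R,i}$ to $d\in D$ and to every tuple of $R$ whose $i$th entry is $d$. Then $M$ is bipartite, and each sort lies on one side.

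A \emph{sorted instance} is a graph in which each vertex is either pinned to a vertex of $M$ or required to take a colour of a specified sort. Counting its $M$-colourings modulo $p$ is equivalent to $\CSP(\Delta)$. In one direction, represent each variable by a vertex of sort $D$, and each constraint by a vertex of sort $R$ joined to its $i$th variable through a new vertex of sort $D_{R,i}$. In the other, replace each vertex of sort $D$ or $D_{R,i}$ by a variable, and each vertex of sort $R$ by a tuple of new variables constrained by $R$. An edge is then either unsatisfiable or identifies two variables, and pins become singleton constraints.

To construct $H$, replace every $x\in V(M)$ by $p$ copies $(x,0),\dots,(x,p-1)$, with $(x,j)$ adjacent to $(y,j')$ whenever $xy$ is an edge of $M$. For each sort $\Sigma$, add a set $C_\Sigma$ of $p$ new vertices, each adjacent exactly to the vertices $(x,0)$ with $x\in\Sigma$. The graph $H$ is bipartite. By Corollary~\ref{corLarge}, it suffices to show that \Ext{p}{H} is equivalent to the sorted problem.

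Given a sorted instance, change each pin $x$ to $(x,0)$, and give each unpinned vertex of sort $\Sigma$ a new neighbour pinned into $C_\Sigma$. This preserves the number of colourings.

Conversely, take an instance of \Ext{p}{H}. We may assume that the pins respect every edge between pinned vertices. The pins then confine each unpinned vertex to a list, which is either $V(H)$ or an intersection of neighbourhoods. Every list contains all of $C_\Sigma$ or none of it. By Lemma~\ref{lemCancel}, we may forbid the unpinned vertices to use any of the sets $C_\Sigma$.

If some unpinned vertex has no neighbour pinned into a set $C_\Sigma$, then the second coordinate of its colour is unconstrained, and the count is divisible by $p$. If it has neighbours pinned into two different sets $C_\Sigma$, the count is zero. In the remaining case, each unpinned vertex is assigned exactly one sort, and the second coordinate of its colour is $0$. Deleting the vertices pinned into the sets $C_\Sigma$, and changing each pin $(x,j)$ to $x$, gives a sorted instance with the same count.
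\end{proof}

Consequently, every problem \Col{p^r}{H} is either polynomial-time solvable or \modP{p}-hard if and only if the same is true of every problem $\CSP(\Delta)$. The exponent $r$ in our construction grows with $\Delta$. We leave open whether all graphs can be classified modulo 4 without settling the general question.

\end{document}
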